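\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Rec}{\mathcal R}
\begin{document}
\title{Avalanche frontiers in the dissipative abelian sandpile model: the infrared diffusivity is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have suggested that avalanche frontiers in the dissipative abelian sandpile model (ASM) become self-avoiding walks, with diffusivity $\kappa=8/3$, far beyond the correlation length. We determine this infrared limit rigorously and find $\kappa=0$. On the square and triangular lattices, an avalanche that topples a distant site consists of one long wave and a tight number of further topplings. Dhar's Green function bound on the toppling probability is therefore asymptotically exact, and avalanches of large radius converge to straight segments. On the square lattice we also find the law of the Loewner driving function $\xi_t$ of a long frontier. It is asymptotically Gaussian, with logarithmic correlations and with variance $\frac{2}{\pi^2\sinh m}\sqrt t\,\log(m^2t)$, where $1/m$ is the correlation length. For waves this holds whenever $m^2t\to\infty$, uniformly as the dissipation tends to zero.
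\end{abstract}

\section{Introduction}

The sandpile of Bak, Tang and Wiesenfeld \cite{BTW} is the standard model of self-organized criticality. Its exact analysis rests on Dhar's abelian structure \cite{Dhar}, on its relation to spanning trees \cite{MD}, and on the decomposition of avalanches into waves \cite{IKP}. Spanning trees lead to Schramm-Loewner evolution (SLE) with $\kappa=2$ \cite{Schramm}, and this value has been measured for critical avalanche frontiers \cite{SMDR}.

Bulk dissipation introduces a finite correlation length. Najafi, Moghimi-Araghi and Rouhani \cite{NMR} measured the driving function of the frontiers in this case. They reported a crossover of the slope of $\operatorname{Var}\xi_t$ from $2$ to about $8/3$, and proposed the self-avoiding walk as the infrared (IR) limit. For the related massive loop-erased walk, Bauer, Bernard and Kyt\"ol\"a \cite{BBK} had argued heuristically that the shortest path dominates at large distances. That walk converges to massive SLE$_2$ \cite{MS,CW}, but it describes a branch inside a wave and not the frontier.

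The closest rigorous work is that of J\'arai, Redig and Saada \cite{JRS}. Extending \cite{MRS}, they constructed the dissipative model in infinite volume, coded its waves by weighted forests, and bounded its toppling probabilities. More recently, critical planar avalanches were shown to be finite \cite{BR}, and waves were studied in the presence of a single drain \cite{Yan}. These works do not determine the IR frontier. One obstacle is that a forest describes a single wave, whereas an avalanche is a union of correlated waves.

We prove that only one wave of a long avalanche is long (Theorem \ref{one}), and that large avalanches are straight (Theorem \ref{straight}). This excludes an IR limit with $\kappa>0$. We then show (Theorem \ref{main}) that the proposed law $\operatorname{Var}\xi_t\sim\frac83t$ must be replaced, for a wave conditioned to reach a distant site on the vertical axis, by
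\begin{equation}\label{law}
\operatorname{Var}\xi_t\sim v(t):=\frac{2}{\pi^2\sinh m}\,\sqrt t\,\log(m^2t).
\end{equation}
The underlying picture, a thin cluster with diffusive transverse fluctuations, is familiar from Ornstein-Zernike theory \cite{CI}. We do not address the ultraviolet value $\kappa=2$.

Section \ref{ASM} sets up the model. Section \ref{LE} contains a deterministic formula for the driving function of a rough, nearly vertical curve. The three theorems are stated and proved in Section \ref{RES}.

\section{The Abelian Sandpile Model with Dissipation}\label{ASM}

We work on the square lattice ($q=4$) or the triangular lattice ($q=6$), with origin $o$. Let $\|\cdot\|$ be the maximum norm in lattice coordinates, $B_s=\{\|v\|\le s\}$ and $\partial_s=B_s\setminus B_{s-1}$. We write $d$ for graph distance and $\deg_S(v)$ for the number of neighbours of $v$ in $S$.

Fix a dissipation $\gamma\in(0,1]$, and put
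\[
D=q+\gamma,\qquad \theta=q/D .
\]
Heights are real. A site of a finite box $V$ with height at least $D$ topples: it loses $D$, and each neighbour gains $1$. We add an amount $a>0$ at $o$ to a stationary configuration, and denote by $\Av$ the set of sites that topple. For $\gamma=1/n$, multiplying heights by $n$ and rounding gives the integer model of \cite{NMR}. Adding one grain there corresponds to $a=\gamma$, and adding $n$ grains to $a=1$.

\medskip\noindent\textbf{Recurrent configurations.}
Let $U$ be a finite set of sites with thresholds $D_v\ge\deg_U(v)$, the inequality being strict somewhere in each component. Its toppling matrix $\Delta$ is $\operatorname{diag}(D_v)$ minus the adjacency matrix. A nonempty $S\subset U$ is \emph{forbidden} for $\eta$ if $\eta_v<\deg_S(v)$ for all $v\in S$. Let $\Rec(U)$ be the set of configurations that are stable ($\eta_v<D_v$) and have no forbidden set. We use two classical facts \cite{Dhar,Gab,JRS}.
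\begin{itemize}
\item $\Rec(U)$ contains exactly one point of each coset of $\Delta\mathbb Z^U$. Thus it has volume $\det\Delta$. Addition followed by stabilization acts on it as a translation of the torus $\mathbb R^U/\Delta\mathbb Z^U$.
\item (Burning test.) A stable $\eta$ lies in $\Rec(U)$ if and only if $U$ can be ordered so that each $\eta_v$ is at least the number of later neighbours of $v$.
\end{itemize}
The stationary law $\PP$ is uniform on $\Rec(V)$ with all thresholds equal to $D$, and $G=\Delta_V^{-1}$ is the Green function. Probabilities of local events converge as $V$ exhausts the lattice \cite{JRS}, and $\EE|\Av|\le a/\gamma$. Hence the law of the avalanche and its waves converges in total variation. Our theorems concern this limit.

\begin{lemma}\label{comp}
(a) Let $g$ be integer valued with $\Delta g\le\alpha-\beta$, where $\alpha_v<D_v$ for all $v$ and $\beta$ has no forbidden set. Then $g\le0$.

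(b) Suppose that $D_v\ge\deg_U(v)+\gamma$ for all $v$. Let $\zeta$ be uniform on $\Rec(U)$, $J\subset U$ and $H\ge0$. Define integer functions $u^\pm$ by $\zeta^\pm:=\zeta\pm(H1_J-\Delta u^\pm)\in\Rec(U)$. Then $u^\pm\ge0$ and $\EE u^\pm(v)\le(H/\gamma)\theta^{d(v,J)}$.
\end{lemma}

\begin{proof}
(a) Suppose that $\max g\ge1$, and let $S$ be the set where the maximum is attained. On $S$ we have $\Delta g\ge D_v-\deg_S(v)$, so $S$ is forbidden for $\beta$, a contradiction.

(b) Apply (a) to $-u^\pm$ to get $u^\pm\ge0$. Both $\zeta^\pm$ are uniform, so $\EE u^\pm=H\Delta^{-1}1_J$, as in Dhar's formula. This function is at most $H/\gamma$. Off $J$ it is at most $\theta$ times its largest neighbouring value.
\end{proof}

\noindent\textbf{Waves.}
Let $\zeta\in\Rec^\circ:=\Rec(V\setminus o)$, with thresholds $D$. Force $o$ to topple once, and stabilize on $V\setminus o$. Every site topples at most once. The toppled set $W(\zeta)\ni o$ is the \emph{wave}, and we call the resulting configuration $T\zeta$. The map $T$ is a volume-preserving bijection of $\Rec^\circ$. Put $W_j=W(T^j\zeta)$ for $j\in\mathbb Z$, and $W=W_0$.

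If $\zeta$ is the restriction of the initial configuration and $o$ topples $N$ times, the waves of the avalanche are $W_0,\dots,W_{N-1}$. We have $N\le K:=\lceil a/\gamma\rceil$, and for $F\ge0$,
\begin{equation}\label{palm}
\EE\sum_{j=0}^{N-1}F(T^j\zeta)=\frac a{\det\Delta_V}\int_{\Rec^\circ}F(\zeta)\,d\zeta .
\end{equation}
Indeed, if $a\le\gamma$, then $o$ topples exactly when its height is in $[D-a,D)$, and it topples only once. Such a height is at least $q$, so recurrence is then equivalent to $\zeta\in\Rec^\circ$. For general $a$, add the sand in $K$ equal portions and use stationarity.

The next lemma is a form of the wave-forest correspondence \cite{IKP,JRS}. Give lattice edges weight $1$, wire the exterior of $V$ to a sink, and join each site to the sink with weight $\gamma$.

\begin{lemma}\label{forest}
Let $\zeta$ be uniform on $\Rec^\circ$. Then $W$ has the law of the tree of $o$ in the weighted spanning forest rooted at $o$ and the sink. Given $W$, the restrictions of $\zeta$ to $W\setminus o$ and to $U=V\setminus W$ are independent. The first is uniform on the stable configurations for which $W$ can be toppled from $o$. The second is uniform on $\Rec(U)$ with thresholds $D-\deg_W(v)$.
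\end{lemma}

\begin{proof}
The wave equals a given set $W$ exactly when $W$ can be toppled from $o$ and $\zeta_v+\deg_W(v)<D$ on $U$. A forbidden set cannot then meet $W$, as one sees from its first toppled site. This gives the product structure. By the burning test, the first factor is a translate of $\Rec(W\setminus o)$ with thresholds $\deg_W(v)$. By the matrix-tree theorem, the volumes of the two factors are the total weights of the spanning trees of $W$ and of $U$ with the sink.
\end{proof}

Let $\QQ_x$ be the uniform law on $\Rec^\circ$ conditioned on $x\in W$. The forest is generated by Wilson's algorithm \cite{Wilson}, using walks that survive each step with probability $\theta$ and are killed on leaving $V$. Under $\QQ_x$, the forest path $\Gamma$ from $x$ to $o$ is the loop erasure of such a walk conditioned to hit $o$. Given $\Gamma$, the other walks are unconditioned. The hitting probability is $G(o,x)/G(o,o)$, so \eqref{palm} shows that the mean number of topplings at $x$ is $aG(o,x)$.

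\section{Loewner Evolution Away from Criticality}\label{LE}

Let $\chi$ be a simple polygonal curve that starts on $\mathbb R$ and then stays in the upper half-plane $\mathbb H$. Parametrize it so that the conformal map $g_t:\mathbb H\setminus\chi[0,t]\to\mathbb H$ satisfies $g_t(z)=z+2t/z+O(z^{-2})$. The driving function is $\xi_t=g_t(\chi(t))$; for SLE$_\kappa$ it is a Brownian motion of variance $\kappa t$. We use the Beurling estimate and the following standard bounds \cite{Lawler}: if $\chi[0,t]\subset\{|z|\le r\}$, then $2t\le r^2$ and $|\xi_t|\le4r$, and always $\Im\chi(t)\le2\sqrt t$.

Fix $t$ and put
\[
y=2\sqrt t,\qquad p=\chi(t),\qquad s_0=e^{(\log\log y)^2},\qquad s_1=(1-\sqrt3/2)\,y .
\]
Let $\sigma(b)$ be the real part of the first point of $\chi$ at height $b$. We write $\tilde O(F)$ for a quantity bounded by $F(\log y)^C$. Note that $s_0$ grows faster than every power of $\log y$.

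\begin{proposition}\label{det}
Fix $A\ge1$, and let $1\le Z\le\log^Ay$. Suppose that whenever $z$ precedes or equals $z'$ on $\chi[0,t]$,
\begin{align}
\Im z-\Im z'&\le w,\label{Ha}\\
|\Re z-\Re z'|&\le w\sqrt{1+|\Im z-\Im z'|},\label{Hb}\\
|\Re z|&\le Z\sqrt y,\label{Hc}
\end{align}
where $w=Z\log^A(3+|\Im z-y|+|\Im z'-y|)$. Then, for large $y$, we have $\Im p=y+\tilde O(1)$ and
\begin{equation}\label{lin}
\xi_t=\frac{\sqrt y}{\pi\sqrt2}\int_{s_0}^{s_1}\frac{\Re p-\sigma(y-s)}{s^{3/2}}\,ds+O\big(Z(\log\log y)^C\sqrt y\big).
\end{equation}
The constants depend only on $A$.
\end{proposition}

\begin{proof}
\emph{Step 1: the height of the tip.}
Let $y_*\le y$ be the maximal height of $\chi[0,t]$, and let $w_*=\tilde O(1)$ be the largest value of $w$. Since $y^2/2\le(y_*+Z\sqrt y)^2$, we have $y_*\ge2y/3$.

By Green's formula, $\Im(z-g_t(z))$ has Dirichlet energy $\pi y^2/2$. It minimizes the energy among functions that equal $\Im z$ on the curve and vanish on $\mathbb R$ and at infinity. We construct a competitor.

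Start with $\Im z-\Im\sqrt{z^2+y_*^2}$, which has energy $\pi y_*^2/2$. Multiply its second term by $\min(1,(|z-iy_*|-1)_+)$, and call the result $\varphi_1$. This changes the energy by $O(y)$. Moreover $|\nabla\varphi_1|^2\le Cy/(1+|z-iy_*|)$ for $|z|\le2y$, and $|\nabla\varphi_1|^2\le Cy^4/|z|^4$ elsewhere. So each vertical line carries energy $\tilde O(y)$. With $L=Cw_*^2$, put
\[
\varphi(u+ib)=\varphi_1\big((|u|-L)_++ib\big).
\]
This function is even in $u$, equals $b$ on $[-L,L]\times[0,y_*]$, and has energy $\pi y_*^2/2+\tilde O(y)$.

Extend $\sigma$ by constants outside $[0,y_*]$, and let $\sigma_r$ be its convolution with a smooth bump of width $r\ge1$. By \eqref{Hb},
\[
|\sigma_r-\sigma|\le Cw_*\sqrt r,\qquad|\partial_r\sigma_r|+|\partial_b\sigma_r|\le Cw_*/\sqrt r .
\]
Let $r_0$ be a large multiple of $w_*^2$, and set $\Phi(u+ib)=u+\sigma_{|u|+r_0}(b)+ib$. Let $e_1$ and $e_2$ be the $u$- and $b$-derivatives of $\sigma_{|u|+r_0}(b)$. Both are at most $1/2$ in modulus, so $\Phi$ is a bi-Lipschitz map of $\mathbb H$ onto itself. For a suitable constant in $L$, the image of $[-L,L]\times[0,y_*]$ contains the curve. Thus $\varphi\circ\Phi^{-1}$ is a competitor, with energy
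\[
\iint\Big(\frac{1+e_2^2}{1+e_1}\varphi_u^2-2e_2\varphi_u\varphi_b+(1+e_1)\varphi_b^2\Big)du\,db .
\]
The terms linear in $e_1,e_2$ integrate to zero, because $e_1,\varphi_u$ are odd in $u$ and $e_2,\varphi_b$ are even. The higher terms contribute at most $Cw_*^2\iint|\nabla\varphi|^2/(1+|u|)=\tilde O(y)$. Hence $y^2\le y_*^2+\tilde O(y)$. With \eqref{Ha} this gives $\Im p=y+\tilde O(1)$.

\smallskip\emph{Step 2: an exact identity.}
Let $f(z)=g_t^{-1}(z+\xi_t)$, so that $f(0)=p$, and define
\[
h(z)=\log\frac{(f(z)-p)(f(z)-\bar p)}{z^2}=\frac{2(\xi_t-\Re p)}z+O(z^{-2}).
\]
This function is analytic in $\mathbb H$. Its imaginary part is bounded, and vanishes at real $u$ for which $f(u)$ is real. Therefore
\begin{equation}\label{exact}
h(z)=\frac1\pi\int\frac{\Im h(u)}{u-z}\,du,\qquad\xi_t=\Re p-\frac1{2\pi}\int\Im h(u)\,du .
\end{equation}
Lebesgue measure in $u$ is harmonic measure from infinity, so the Beurling estimate gives
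\begin{equation}\label{beur}
\big|\{u:f(u)\in\chi[0,t],\ |f(u)-p|\le r\}\big|\le C\sqrt{yr}.
\end{equation}

Put $Z_1=CZ(\log\log y)^{2A}$. This bounds $w$ for points within distance $4s_0$ of $p$. Let $r_*=10Z_1^2$. By \eqref{Ha} and \eqref{Hb}, every point of the curve at distance at least $r_*$ from $p$ lies in the downward cone at $p$ of half-angle $\pi/4$. They also show that once the curve comes within $r_*$ of $p$, it stays within $Cr_*$ of $p$. The two sides of this final arc correspond to an interval $I\ni0$, and $|I|\le CZ_1\sqrt y$ by \eqref{beur}.

On the earlier part of the curve we can follow the arguments continuously from the base, on either side. Since $\arg(f-\bar p)=\pi/2+O(Z/\sqrt y)$ by \eqref{Hc}, we obtain
\begin{equation}\label{angle}
\Im h(u)=\arctan\frac{\Re f(u)-\Re p}{\Im p-\Im f(u)}+O(Z/\sqrt y).
\end{equation}

On $I$ the curve may spiral. Here we use Baernstein's theorem \cite{Baer}: the logarithm of a zero-free univalent function on the disc, and hence on $\mathbb H$, has boundary values whose BMO norm is bounded by an absolute constant. Apply it to $f-p$ on the concentric interval of length $3|I|$. Outside $I$ we have $|\arg(f-p)|\le2\pi$, so $\int_I|\Im h|\le C|I|$.

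By \eqref{Hb}, \eqref{beur} and \eqref{angle}, each dyadic range of $|f(u)-p|$ outside $I$ contributes at most $Cw_*\sqrt y$ to $\int|\Im h|$. Within distance $4s_0$ we may replace $w_*$ by $Z_1$. Consequently
\begin{equation}\label{L1}
\int|\Im h|=\tilde O(\sqrt y),\qquad\int_{|f(u)-p|\le4s_0}|\Im h|\le CZ_1\sqrt y\,\log s_0 .
\end{equation}

\smallskip\emph{Step 3: the boundary correspondence.}
Let $s=s(u)=y-\sqrt{y^2-u^2}$, and suppose that $s_0\le s\le s_1$. Then $|u|\le y/2$ and $u^2\asymp ys$. Put $\delta=|u|s^{-1/4}$ and $z=u+i\delta$. By \eqref{exact} and \eqref{L1}, $h(z)=\tilde O(s^{-1/4})$. Hence
\[
(f(z)-\Re p)^2=z^2e^{h(z)}-(\Im p)^2=-(y-s)^2+\tilde O(ys^{3/4}),
\]
and so $f(z)=\Re p+i(y-s)+\tilde O(s^{3/4})$. By \eqref{Hb}, this point is within $\tilde O(s^{3/4})$ of the curve.

By the Beurling estimate, Brownian motion from $f(z)$ leaves the slit domain within distance $\tilde O(s^{3/4})$ with probability at least $0.9$. Each of the intervals $(u-\delta,u)$ and $(u,u+\delta)$ has harmonic measure $1/4$ from $z$. So each contains a point whose image is within $\tilde O(s^{3/4})$ of $f(z)$. The point $f(u)$ lies on the curve between these two images. Now \eqref{Ha} and \eqref{Hb} give
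\[
\Im f(u)=y-s+\tilde O(s^{3/4}),\qquad\Re f(u)=\sigma(y-s)+\tilde O(s^{3/8}).
\]
Substituting in \eqref{angle},
\begin{equation}\label{mid}
\Im h(u)=\frac{\sigma(y-s)-\Re p}s+\tilde O(s^{-5/8})+O(Z/\sqrt y).
\end{equation}

\smallskip\emph{Step 4: integration.}
By Step 3 and \eqref{Ha}--\eqref{Hb}, points with $s(u)<s_0$ are mapped within $4s_0$ of $p$, so \eqref{L1} covers them. Points of the curve with $|u|>y/2$ lie at least $cy$ below $p$. They contribute $O(Z\sqrt y)$ by \eqref{Hc}, \eqref{beur} and \eqref{angle}.

In the remaining range we use \eqref{mid} for both signs of $u$, with $|du|=\sqrt{y/2s}\,(1+O(s/y))\,ds$. The term $\tilde O(s^{-5/8})$ contributes $\tilde O(\sqrt y\,s_0^{-1/8})=o(\sqrt y)$. The other errors contribute $O(Z\sqrt y)$, by \eqref{Hc}. Inserting the main term in \eqref{exact} gives \eqref{lin}.
\end{proof}

\section{Off-critical ASM and Loewner Evolution: Results and Proofs}\label{RES}

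\subsection{Statistics of long waves and avalanches}

In this subsection the lattice is square or triangular, $\gamma$ and $a$ are fixed, and constants may depend on them.

\begin{theorem}\label{one}
For every $\varepsilon>0$ there is $r$ with the following property. For all $x\notin B_r$, the avalanche conditioned on $x\in\Av$ can be coupled with a wave $W$ of law $\QQ_x$ so that $W\subset\Av\subset W\cup B_r$ with probability at least $1-\varepsilon$. Moreover,
\[
\PP(x\in\Av)\sim aG(o,x)\qquad\text{as }|x|\to\infty .
\]
\end{theorem}

\begin{proof}
We work in finite volume under $\QQ_x$. The main task is to show that for $0<|j|\le K$ the radius of $W_j$ is tight, uniformly in $x$ and $V$. We use induction on $|j|$. Let $E_r$ be the event that all waves with index strictly between $0$ and $j$ lie in $B_r$. It suffices to show that, for fixed $r$,
\begin{equation}\label{goal}
\sup_{x,V}\QQ_x(E_r,\ W_j\not\subset B_{3n})\to0\qquad(n\to\infty).
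\end{equation}
We may assume that $V\supset B_{3n}$.

\smallskip\emph{Step 1: the other waves stay near $W$.}
Condition on $W$. Let $\Delta^W$ be the toppling matrix of $U=V\setminus W$ with thresholds $D-\deg_W$. Off $o$ we have $\zeta':=T^{K+1}\zeta=\zeta-\Delta_Vg$, where $g=\sum_{i=0}^K1_{W_i}$. On $U$ this reads $\zeta'=\zeta-\Delta^Wg-e$. Here $|e|\le q(K+1)$, and $e$ is supported on the set $J$ of neighbours of $W$ in $U$. The same holds for $\zeta'=T^{-K}\zeta$, with $g=-\sum_{i=1}^K1_{W_{-i}}$.

Take $H=q(K+2)$ in Lemma \ref{comp}(b). Then on $U$,
\[
\Delta^W(g-u^+)\le\zeta^+-\zeta',\qquad\Delta^W(-g-u^-)\le(\zeta'-\deg_W)-\zeta^- .
\]
Lemma \ref{comp}(a) gives $-u^-\le g\le u^+$, and hence
\begin{equation}\label{near}
\QQ_x(v\in W_i\mid W)\le C\theta^{d(v,W)}\qquad(|i|\le K).
\end{equation}
By Wilson's algorithm $\QQ_x(v\in W\mid\Gamma)\le\theta^{d(v,\Gamma)}$, so
\begin{equation}\label{spine}
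\EE_{\QQ_x}\theta^{d(v,W)/2}\le C\sum_{v'}\theta^{d(v,v')/4}\,\QQ_x(v'\in\Gamma).
\end{equation}

A walk started in $B_n$ hits $o$ with probability at least $D^{-2n}$, and survives $k$ steps with probability at most $\theta^k$. Applying this at the first entrance of the conditioned walk to $B_n$ gives $\EE_{\QQ_x}|\Gamma\cap B_n|\le Cn$. By \eqref{spine},
\begin{equation}\label{omega}
\EE_{\QQ_x}\sum_{s<2n}\omega_s\le Cn,\qquad\text{where }\omega_s=\sum_{v\in\partial_s}\theta^{d(v,W)/2}.
\end{equation}

\smallskip\emph{Step 2: later waves $(j>0)$.}
Fix an enumeration of $V$. Order $U$ by repeatedly removing the first site whose height is at least its number of remaining neighbours in $U$. Order $W$ by toppling $o$ and then, repeatedly, the first unstable site. Put $U$ before $W$, and let $k_v$ be the number of later neighbours of $v$ in the resulting order on $V$.

Condition on $W$ and on this order. The conditioning consists of inequalities on single heights, and the only lower bound on a height comes from the step at which its site is selected. Therefore the coordinates of $\eta=T\zeta$ are independent, and $\eta_v$ is uniform on an interval with left endpoint $k_v$ and length at most $D$. Call $v$ \emph{low} if $\eta_v<k_v+\gamma$. Sites are low independently, each with probability at least $\gamma/D$.

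Let $\mathcal F_s$ also reveal $\eta$ on $B_s$, and take $r+1\le n\le s<2n$. The event $E_r$ is in $\mathcal F_s$, and on it $T^j\zeta$ agrees with $\eta$ outside $B_s$. Replace the heights of $T^j\zeta$ outside $B_s$ by $k_v$, and let $A_s$ be the wave of this configuration. On $E_r$ the set $A_s$ is $\mathcal F_s$-measurable, and $A_s\subset W_j$ by monotonicity.

Let $S=A_s\setminus B_s$, and let $e(S)$ be the number of edges inside $S$. A site $v\in S$ topples only after at least $q+1-k_v$ of its neighbours. Summing over $S$,
\[
|S|+\sum_{v\in S}(q-k_v)\le e(S)+q|A_s\cap\partial_s| .
\]
Since $q-k_v$ is at least the number of earlier neighbours of $v$, the sum on the left is at least $e(S)$. Thus $|S|\le q|A_s\cap\partial_s|$.

Call $s$ \emph{thin} if $|A_s\cap\partial_s|\le M$. Then at most $M'=q(q+2)M$ sites outside $B_s$ are in or adjacent to $A_s$, and they lie in $B_{s+M'}$. A low site needs the same number of toppled neighbours as a site of height $k_v$. So if all these sites are low, then $W_j=A_s$. Given $\mathcal F_s$, this has probability at least $(\gamma/D)^{M'}$.

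By \eqref{near} and \eqref{omega}, at least $n/2$ values of $s$ are thin, except with probability $C/M$. Test successive thin values that are at least $M'$ apart; these are stopping times. For $n\ge M'$ we obtain
\[
\QQ_x(E_r,\ W_j\not\subset B_{3n})\le C/M+\big(1-(\gamma/D)^{M'}\big)^{\lfloor n/2M'\rfloor}.
\]
Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{goal}.

\smallskip\emph{Step 3: earlier waves $(j<0)$.}
Write $S=W_j$. Just after this wave, each $v\in S\setminus o$ has height less than $\deg_S(v)$. On $E_r$ it follows that
\begin{equation}\label{back}
\zeta_v<\deg_S(v)\qquad(v\in S\setminus B_{r+1}).
\end{equation}
Call $v\in W\setminus o$ \emph{high} if $\zeta_v\ge q$, and call $v\in U$ high if $\zeta_v\ge q-\deg_W(v)$. For $\ell\ge1$ and $r+\ell+1<n\le s<2n$, define the patch
\[
\Lambda_s=\{v:\ |\,\|v\|-s\,|\le\ell,\ d(v,W)\le\ell\}.
\]
It has at most $C(\ell)\omega_s$ sites. Let $H_s$ be the event that all of them are high.

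We first show that such a patch is likely to stop $S$. Suppose that $E_r\cap H_s$ occurs. By \eqref{back}, $S$ avoids $\Lambda_s\cap W$, and every site of $S\cap\Lambda_s$ has a neighbour in $S\cap W$. In particular $S$ avoids $\Lambda_s\cap\partial_s$.

High sites of $U$ belong to no forbidden subset of $U$. So, given $W$, the heights on $W$, and $H_s$, the configuration on $U'=U\setminus\Lambda_s$ is uniform on $\Rec(U')$ with thresholds $D-\deg_W$. Apply Lemma \ref{comp}(b) on $U'$ with $H=D$, taking for $J$ the sites in $B_{r+1}$ or within distance $2$ of $W$. We claim that $u^-\ge1$ on $S\cap U'$. Let $S_0=\{v\in S\cap U':u^-(v)=0\}$. This set avoids $J$, because $\zeta^-\ge0$. Hence every neighbour in $S$ of a site of $S_0$ lies in $U'$, and \eqref{back} gives $\zeta^-_v<\deg_{S_0}(v)$ on $S_0$. So $S_0$ is empty, as claimed.

If $\omega_s\le M$, summing over $\partial_s\setminus\Lambda_s$ now bounds the conditional probability of $E_r\cap\{S\cap\partial_s\ne\emptyset\}$ by
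\[
\delta=CM\theta^{\ell/2}+Cn\theta^{n-r}.
\]

Next we show that there are many high patches. Except with probability $C/M$, we can choose from $W$ at least $n/(4\ell+2)$ disjoint patches with $\omega_s\le M$. Raising a height in $W$, while keeping it stable, preserves the wave. So each site of $W\setminus o$ is high with probability at least $\gamma/D$, given all other heights. Keep the chosen patches whose sites in $W$ are all high. Their number tends to infinity in probability with $n$, uniformly in $W$.

Condition on $W$ and the heights on $W$, and let $N'$ count the kept patches for which $H_s$ occurs. A set $\Lambda\subset U$ is entirely high with probability
\[
\gamma^{|\Lambda|}\frac{\det\Delta^W|_{U\setminus\Lambda}}{\det\Delta^W}=\det\big(\gamma(\Delta^W)^{-1}|_\Lambda\big)\ge(\gamma/D)^{|\Lambda|}.
\]
By Fischer's determinant inequality, these events are negatively correlated for disjoint sets. So, conditionally, $\operatorname{Var}N'\le\EE N'$, and $\EE N'$ tends to infinity with the number of kept patches.

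If $S\not\subset B_{3n}$, then $S$ meets every $\partial_s$. Hence $\EE[N';E_r,S\not\subset B_{3n}]\le\delta\,\EE N'$. By Chebyshev's inequality, the conditional probability of $E_r\cap\{S\not\subset B_{3n}\}$ is at most $2\delta+4/\EE N'$. Let $n$, then $\ell$, and then $M$ tend to infinity. This proves \eqref{goal}.

\smallskip\emph{Step 4: from waves to avalanches.}
Let $N_x$ be the number of topplings at $x$. Bias $\PP$ by $N_x$, and mark uniformly one wave containing $x$. By \eqref{palm}, the configuration just before that wave has law $\QQ_x$. The other waves are among the $W_j$ with $0<|j|\le K$. For large $r$ they lie in $B_r$ with probability at least $1-\varepsilon/2$, and then $N_x=1$. Thus
\[
(1-\varepsilon/2)\,aG(o,x)\le\PP(N_x=1)\le\PP(x\in\Av)\le aG(o,x).
\]
The biased and conditioned laws are proportional on $\{N_x=1\}$, so their total variation distance is at most $\varepsilon/2$. This gives the coupling. All bounds are uniform in $V$.
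\end{proof}

The decay of the Green function is governed by the norm
\[
\nu(x)=\max\Big\{\lambda\cdot x:\ \sum_{e\sim o}\exp(\lambda\cdot e)\le D\Big\}.
\]
Let $\nu_*$ be its minimum on the Euclidean unit circle, and let $\operatorname{rad}\Av=\max_{v\in\Av}|v|$.

\begin{theorem}\label{straight}
We have $\PP(\operatorname{rad}\Av\ge R)=e^{-(\nu_*+o(1))R}$. Conditionally on this event, the Hausdorff distance from $\Av/R$ to the nearest unit segment starting at $o$ tends to zero in probability.
\end{theorem}

\begin{proof}
The exponential martingales of the killed walk show that it hits $x$ from $o$ with probability at most $e^{-\nu(x)}$. Tilting by the maximizing $\lambda$ gives a drift parallel to $x$, so the law of large numbers gives the lower bound $e^{-\nu(x)-o(|x|)}$. An avalanche of radius at least $R$ contains a site $x$ with $R\le|x|\le R+1$. The first claim now follows from Theorem \ref{one}.

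By \eqref{palm}, \eqref{near}, \eqref{spine} and the strong Markov property,
\[
\PP(x,v\in\Av)\le C\sum_{v'}\exp\big(-\nu(v')-\nu(x-v')-c|v-v'|\big).
\]
The convex set defining $\nu$ has smooth boundary, so $\nu(v')+\nu(x-v')=\nu(x)$ only for $v'\in[o,x]$. By homogeneity and compactness, if $v$ is at distance at least $\varepsilon|x|$ from $[o,x]$, then the exponent is at most $-\nu(x)-c_\varepsilon(|x|+|v|+|v'|)$. The sum over such $v$ and over $R\le|x|\le R+1$ is $O(e^{-(\nu_*+c_\varepsilon/2)R})$.

So, with conditional probability tending to one, $\Av$ contains such an $x$ and lies within $\varepsilon|x|$ of $[o,x]$. Being connected, it also comes within $2\varepsilon|x|$ of every point of that segment.
\end{proof}

\subsection{The driving function of the frontier}

From now on the lattice is $\mathbb Z^2\subset\mathbb C$, and the mass $m$ is defined by $\cosh m=1+\gamma/2$. Thus $m<1$, and $m^2\sim\gamma$ for small $\gamma$.

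Thicken the graph induced by $\Av$ by $1/3$ in the maximum norm. The outer boundary of the resulting set is the \emph{frontier}. It is the usual dual-lattice contour, moved slightly so as to be a simple closed polygon. We condition on $x=iR\in\Av$, where $R$ is a positive integer. Let $\chi$ be the leftmost arc of the frontier that crosses the strip $0<\Im z<R$, oriented upwards. Let $\xi_t$ be its driving function, and let $v(t)$ be as in \eqref{law}.

\begin{theorem}\label{main}
Consider any sequence of parameters with $t\le R^2/8$ and $m^2t\to\infty$.

(i) Suppose that $a\le\gamma$, or, for any $a$, replace the avalanche by a wave of law $\QQ_x$. The dissipation $\gamma\in(0,1]$ may vary along the sequence. Then
\[
\xi_t/\sqrt{v(t)}\Rightarrow N(0,1),\qquad\EE\xi_t=o\big(\sqrt{v(t)}\big),\qquad\operatorname{Var}\xi_t\sim v(t).
\]

(ii) In the same setting, let $t_1,\dots,t_k\le R^2/8$ be within constant factors of $t$, and suppose that the limits
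\[
c_{ij}=1-\lim\frac{\log(1+m|\sqrt{t_i}-\sqrt{t_j}|)}{\log(m\sqrt t)}
\]
exist. Then $(\xi_{t_i}/\sqrt{v(t_i)})_{i\le k}$ converges to a centred Gaussian vector with covariance $(c_{ij})$.

(iii) For fixed $\gamma$ and any fixed $a>0$, the convergences in distribution in (i) and (ii) hold for the frontier of the whole avalanche.
\end{theorem}

In particular $\operatorname{Var}\xi_t/t\to0$ in (i). Also $\xi_{t/2}$ and $\xi_t$ become independent, whereas for SLE their correlation is $1/\sqrt2$.

For $a\le\gamma$ the conditioned avalanche is exactly a wave of law $\QQ_x$, by \eqref{palm}. We therefore work under $\QQ_x$ until the last step. Put $\rho=mR$. Constants are now independent of $\gamma$, $R$ and $t$.

Call a family of nonnegative random variables \emph{light} if their tails are uniformly bounded by $C\exp(-\lambda^c)$. Sums and products of light variables are light. If $(Z_i)$ is a light family indexed by integer vectors, a union bound shows that
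\begin{equation}\label{union}
\sup_iZ_i/\log^A(3+|i-i_0|)
\end{equation}
is light for large $A$, uniformly in the centre $i_0$.

\medskip\noindent\textbf{The Green function and the central path.}
Give each $n$-step path from $o$ to $x$ the probability $D^{-n-1}/G(o,x)$. Reversing this path, stopping it at $o$ and erasing its loops produces $\Gamma$. So the path visits the sites of $\Gamma$, from $o$ to $x$, at an increasing sequence of times.

Let $n_h$ be the number of horizontal steps. By Fourier transform,
\[
G(o,x)\,\EE\,\alpha^{n_h}\beta^{n-n_h}=\int_{-\pi}^\pi\frac{e^{-R\mu_k}}{2\beta\sinh\mu_k}\frac{dk}{2\pi},\qquad2\beta\cosh\mu_k=D-2\alpha\cos k .
\]
For $|\alpha-1|,|\beta-1|\le\gamma/8$ we have $\mu_0\asymp m$ and $\mu_k^2-\mu_0^2\asymp k^2$. Splitting at $|k|=m$ shows that the integral is of order $e^{-R\mu_0}/\sqrt\rho$ when $\rho\ge1$.

Take $\lambda=\pm\gamma/(10\sqrt\rho)$. For $(\alpha,\beta)=(e^\lambda,1)$, Taylor's formula gives $R(m-\mu_0)=\lambda R/\sinh m+O(1)$. For $\alpha=\beta=e^\lambda$ it gives $\lambda DR/(2\sinh m)+O(1)$. Consequently
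\begin{equation}\label{counts}
\sqrt\rho\,\Big|\frac{n_h\sinh m}R-1\Big|\quad\text{and}\quad\frac{nm^2}\rho\quad\text{are light.}
\end{equation}

\emph{Now multiply all lengths by $m$}, so that $x=i\rho$. Given the numbers of steps in the four directions, their order is uniform. We may therefore place the steps at independent uniform times in $[0,\rho]$. Call the resulting path $P(r)=X(r)+iY(r)$. Given the counts, $\EE P(r)=ir$.

Fix a time interval of length at most $k$, where $k\ge1$. Bernstein's inequality controls the number of steps of each direction in it. The Dvoretzky-Kiefer-Wolfowitz inequality controls their distribution inside it. With \eqref{counts}, they show that
\begin{equation}\label{osc}
k^{-1/2}\times\big(\text{oscillation of }P(r)-ir\text{ on the interval}\big)\quad\text{is light.}
\end{equation}

Let $\tau_b$ be the first time at which $Y\ge b$. Applying \eqref{osc} to the intervals $[0,2^jk]$ gives $|P(r)-ir|\le Z\sqrt k\,(1+r/k)^{2/3}$ for all $r$, with $Z$ light. Hence $|\tau_k-k|/\sqrt k$ and $\sup_{r\le\tau_k}|P(r)-ir|/\sqrt k$ are light.

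Cut the path at its first visits to successive rows. Permuting these pieces, together with their waiting times, preserves the law. So the estimates just obtained hold from any starting level. For integers $0\le b<b'\le\rho$, the variables
\begin{equation}\label{pieces}
\sup_{\tau_b\le r\le\tau_{b+1}}|P(r)-P(\tau_b)|,\qquad\frac{|X(\tau_{b'})-X(\tau_b)|+|\tau_{b'}-\tau_b-(b'-b)|}{\sqrt{b'-b}}
\end{equation}
are therefore light.

\medskip\noindent\textbf{Side branches.}
The \emph{branch} of a site is its forest path, followed until it meets $\Gamma$ or jumps to the sink. The next lemma adapts Schramm's multiscale argument \cite{Schramm}. The additional difficulty is that killing creates arbitrarily short branches.

\begin{lemma}\label{branch}
Given $\Gamma$ and a point $z$, the largest diameter of a branch ending within distance $1$ of $z$ is light, uniformly in $\Gamma$ and $z$.
\end{lemma}

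\begin{proof}
It suffices to bound by $Ce^{-c\lambda}$ the probability that some branch \emph{starting} within distance $1$ of $z$ has diameter more than $\lambda$. The lemma then follows by summing over unit discs.

Let $\lambda$ be large, $\epsilon_k=2^{-k}$, $\delta_k=\epsilon_k^{3/4}$, and $k_0=\lfloor c\lambda\rfloor$ with $c$ small. Let $k_1$ be the first $k\ge k_0$ with $\epsilon_k<m$. For $k_0\le k\le k_1$, choose an $\epsilon_k$-net $N_k$ of the sites within distance $1+100\sqrt{\epsilon_k}$ of $z$, with $|N_k|\le C\epsilon_k^{-2}$. The last net contains all sites of its disc. Let $F_k$ be the union of $\Gamma$ and the branches of $N_{k_0},\dots,N_k$.

A walk moves a distance $\lambda/8$ in a given coordinate direction before being killed with probability at most $e^{-\lambda/8}$. So all branches of $N_{k_0}$ have diameter at most $\lambda/2$, except with probability $Ce^{-c\lambda}$.

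Let $k<k_1$. The $n$-step transition probabilities are $O(1/n)$. Hence a walk is killed at a site within $\delta_k$ of its start with probability at most $C\delta_k^2\log(1/\delta_k)$. Consider pairs of points of $N_k$ at distance between $3\delta_k$ and $9\delta_k$. If both branches of a pair jump to the sink within $\delta_k$ of their starts, they do so at different sites. Both walks in Wilson's algorithm must then have been killed there. The probability that this happens for some pair is at most
\[
C\epsilon_k^{-2}(\delta_k/\epsilon_k)^2\delta_k^4k^2=Ck^2\sqrt{\epsilon_k}.
\]

Otherwise, every site within $1+90\sqrt{\epsilon_k}$ of $z$ is within $10\delta_k$ of a connected subset of $F_k$ of diameter at least $\delta_k$. By the discrete Beurling estimate, a walk from such a site is stopped before moving $20\delta_k$ with probability bounded below. A walk from $N_{k+1}$ therefore moves $\sqrt{\epsilon_k}$ without being stopped with probability at most $\exp(-c\epsilon_k^{-1/4})$.

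The failure probabilities, summed over all points and levels, are at most $Ce^{-c\lambda}$. If no failure occurs, every branch starting within $1$ of $z$ has diameter at most $\lambda/2+2\sum_{k\ge k_0}\sqrt{\epsilon_k}\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the rescaled picture the capacity time is $m^2t$, the driving value is $m\xi_t$, and $y=2m\sqrt t\le\rho/\sqrt2$.

\smallskip\emph{Step 1: the order along the frontier.}
Label each site of $\Gamma$ by the largest integer $b\le\rho$ such that $\tau_b$ is at most its visiting time. Labels are nondecreasing along $\Gamma$. Give each other site of $W$ the label of the end of its branch. Give each frontier point the label of the nearest site of $W$, taking the smaller label in a tie.

For any $b$, the sites with label greater than $b$ form a subtree, and so do the remaining sites. By planarity, the frontier points with label greater than $b$ form a single arc. It follows that if $\chi$ starts with label at most $b$ and ends with label greater than $b$, then it enters this arc once and never leaves it.

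\smallskip\emph{Step 2: the hypotheses of Proposition \ref{det}.}
Put $\ell_b=\log^A(3+|b-y|)$. By \eqref{union}, \eqref{osc}, \eqref{pieces} and Lemma \ref{branch}, there is one light variable $Z\ge1$ with the following properties.
\begin{itemize}
\item A frontier point with label $b<\lfloor\rho\rfloor$ is within $Z\ell_b$ of $P(\tau_b)$. One with label $\lfloor\rho\rfloor$ is within $Z\sqrt\rho$ of $i\rho$.
\item The second variable in \eqref{pieces} is at most $Z\ell_b\ell_{b'}$.
\item $|X(r)|\le Z\sqrt y$ for $r\le\tau_{1.2y}$.
\item $|X(r)-X(r')|\le Z\log^Ay\,\sqrt{1+|r-r'|}$ for $r,r'\le\min(2y,\rho)$.
\end{itemize}
For large $A$, the event $\mathcal G=\{Z\le\log^Ay\}$ fails with probability smaller than any power of $1/y$.

Assume $\mathcal G$. Points of $\chi$ of height at most $y$ have labels at most $1.1y$. The initial label of $\chi$ is $O(Z\log^Ay)$, and its final label exceeds $1.1y$. A point $z$ with label $b\le1.1y$ satisfies $|\Im z-b|\le1+Z\ell_b$, which implies $\ell_b\le CZ\log^A(3+|\Im z-y|)$.

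Let $z$ precede $z'$, both at height at most $y$. If the label of $z$ exceeds the initial label, Step 1 shows that the label of $z'$ is at least as large. Otherwise $\Im z=O(Z\log^Ay)$. In both cases \eqref{Ha} holds, after increasing $A$ and replacing $Z$ by $CZ^C$. The first three properties give \eqref{Hb} and \eqref{Hc} with the same changes. So Proposition \ref{det} applies.

\smallskip\emph{Step 3: reduction to a linear statistic.}
Let $\tau=\tau_{\lfloor y\rfloor}$. On $\mathcal G$ we have $\Re p=X(\tau)+\tilde O(1)$, because $\Im p=y+\tilde O(1)$. For $s_0\le s\le s_1$ we have $\tau_{\lfloor y-s\rfloor}=\tau-s+\tilde O(\sqrt s)$, and hence
\[
\sigma(y-s)=X(\tau-s)+\tilde O(s^{1/4}).
\]
These errors change the integral in \eqref{lin} by $\tilde O(s_0^{-1/4})=o(1)$. With $X(r)=0$ for $r<0$, define
\[
\Sigma=\int_{s_0}^{s_1}\frac{X(\tau)-X(\tau-s)}{s^{3/2}}\,ds .
\]

Whether or not $\mathcal G$ holds, a frontier point of height at most $y$ has label at most $C(y+Z^2)$, by the first property. So $m|\xi_t|$ and $|\Sigma|$ are bounded by $C(yZ)^C$, and the complement of $\mathcal G$ is negligible in $L^2$. We conclude that
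\begin{equation}\label{L2}
\Big\|m\xi_t-\frac{\sqrt y}{\pi\sqrt2}\,\Sigma\Big\|_{L^2}\le C(\log\log y)^C\sqrt y .
\end{equation}

\smallskip\emph{Step 4: the Gaussian limit.}
Let $\psi(s)=2(\max(s,s_0)^{-1/2}-s_1^{-1/2})$ on $[0,s_1]$, and $\psi=0$ elsewhere. Then
\[
\Sigma=\sum_{j=1}^{n_h}\pm m\,\psi(\tau-r_j),
\]
where the $r_j$ are the times of the horizontal steps and exactly half of the signs are positive. Condition on $n_h$ and on the vertical steps with their times. Then $\tau$ is fixed and the $r_j$ are independent and uniform. The sum has mean zero, and its terms are bounded by $2s_0^{-1/2}$.

We have $\int\psi^2=4\log y+O((\log\log y)^2)$ and $(\int\psi)^2\le C\rho$. So the conditional variance of $\Sigma$ is
\[
\frac{n_hm^2}\rho\big(4\log y+O((\log\log y)^2)\big)
\]
when $\tau\ge s_1$, which holds on $\mathcal G$. It is at most this in all cases. By \eqref{counts}, the first factor differs from $m/\sinh m$ by $o(1)$ in $L^2$. Hence $\EE\Sigma^2\sim4m\log y/\sinh m$, and Lindeberg's theorem shows that $\Sigma/\sqrt{\EE\Sigma^2}\Rightarrow N(0,1)$.

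The error in \eqref{L2} is $o(\sqrt{y\log y})$, and
\[
\frac1{m^2}\cdot\frac y{2\pi^2}\cdot\frac{4m\log y}{\sinh m}\sim\frac{2\sqrt t\,\log(m^2t)}{\pi^2\sinh m}=v(t).
\]
This proves (i).

For several times, let $y_i$, $\tau^i$ and $\psi_i$ be the corresponding quantities. Integrating $4/\sqrt{s(s+|\tau^i-\tau^j|)}$ gives, with probability tending to one,
\[
\int_0^\rho\psi_i(\tau^i-r)\psi_j(\tau^j-r)\,dr=4\log\frac y{1+|\tau^i-\tau^j|}+O((\log\log y)^2).
\]
By \eqref{pieces}, the difference between $\log(1+|\tau^i-\tau^j|)$ and $\log(1+|y_i-y_j|)$ is tight. So the conditional correlations tend to $c_{ij}$, and the multivariate Lindeberg theorem proves (ii).

\smallskip\emph{Step 5: whole avalanches.}
Fix $\gamma$, $a$ and $\varepsilon$, and use the coupling of Theorem \ref{one}. When $W\subset\Av\subset W\cup B_r$, extend the tree on $W$ to a spanning tree of $\Av$. Give each new site the label of the site of $W$ to which it is attached, which is within distance $Cr$. Step 1 applies to this tree, and the properties in Step 2 hold with $Z+Cr$ in place of $Z$.

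Hence, with probability at least $1-\varepsilon-o(1)$, the driving function of the avalanche frontier is given by the same statistic $\Sigma$, up to an error $o(\sqrt{v(t)})$. Since $\varepsilon$ is arbitrary, (iii) follows.
\end{proof}

\section{Conclusion}

Far beyond the correlation length, a dissipative avalanche is a single thin wave, and its frontier is straight on the scale of its length. The IR diffusivity is therefore $0$ and not $8/3$. The remaining fluctuations of the driving function are Gaussian and logarithmically correlated, with variance \eqref{law}. For waves the result is uniform in the dissipation, so it also covers the regime in which the near-critical limit is taken before $m^2t\to\infty$. For avalanches with several waves we have proved the Gaussian limit at fixed dissipation, but not the convergence of the second moment.

The ensemble of Theorem \ref{main} fixes the direction of the avalanche, and so differs from the ensemble of loops sampled in \cite{NMR}. Theorem \ref{straight} fixes no direction and does not depend on how a loop is turned into a chordal curve. We have not derived the slope measured in \cite{NMR}. We only note that a variance linear in $t$ does not identify SLE \cite{Kennedy}: a straight ray in a random direction already has $\xi_t$ equal to a random multiple of $\sqrt t$.

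\end{document}
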